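\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=30mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bA}{\bar A}
\newcommand{\br}{\bar r}
\newcommand{\tu}{\tilde u}
\newcommand{\hu}{\hat u}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[An H-theorem for knowledge growth]{An H-theorem and global stability of balanced growth in a Boltzmann mean field model for knowledge growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we determine the long time behavior of the Boltzmann mean field game of Lucas and Moll. We show that every infinite horizon equilibrium which starts from a knowledge distribution with a Pareto, or more generally a regularly varying, tail converges to a unique balanced growth profile. The result covers every learning function with the standard concavity and Inada properties and every positive discount rate, and it requires no smallness of the data or of the coupling. The proof rests on an H-theorem for the fully coupled forward-backward system. We also obtain existence of equilibria whenever the growth rate $\gamma$ is below the discount rate, a turnpike property on long finite horizons, and convergence at the explicit rate $e^{-\gamma t/2}$ for Pareto and Fr\'echet initial data.
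\end{abstract}

\maketitle

\section{Introduction}

\noindent In models of idea flows an economy grows because its members meet and adopt each other's best ideas, cf.\ \cite{ABL,PT}. Lucas and Moll \cite{LM} made the frequency of these meetings a matter of choice: every agent weighs the income lost while searching against the knowledge it may gain. This leads to a mean field game \cite{LL} in which a Boltzmann equation for the knowledge distribution is coupled to a Hamilton-Jacobi-Bellman (HJB) equation. The economic conclusions of \cite{LM} are drawn from balanced growth paths (BGPs), along which all quantiles of the distribution grow at the same exponential rate $\ga$. They describe the long run only if the economy approaches such a path.

\medskip
\noindent The mathematical study of the model began with Burger, Lorz and Wolfram \cite{BLW1}. They proved local in time well-posedness, and convergence to the BGP for a constant learning function, in which case the system decouples. Existence and stability of BGPs for the coupled system were left as open problems. The same authors established existence in \cite{BLW2}, and more general learning kernels and utilities were considered in \cite{BKW}. For the variant with diffusion \cite{ABLLM}, BGPs were constructed by Papanicolaou, Ryzhik and Velcheva \cite{PRV} and by Porretta and Rossi \cite{PR}. Berestycki, Novikov, Roquejoffre and Ryzhik \cite{BNRR} described the long time behavior of that variant in a regime where no BGP exists. None of these works shows that a BGP of the coupled system is stable, even under small perturbations. The usual tools are not available: the game is not known to be monotone in the sense of \cite{LL}, or to have a potential as required for the Lyapunov method of \cite{Ho}.

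\medskip
\noindent In this paper we solve the stability problem of \cite{BLW1}, globally and for general learning functions. Let the initial distribution have a regularly varying tail of index $-1/\theta$, where $0<\theta<1$, and let $r>0$ be the discount rate.
\begin{itemize}
\item \emph{Every} infinite horizon equilibrium converges after rescaling to one and the same balanced profile, and the growth rate of its production tends to $\ga$ (Theorem \ref{t:main}). Regular variation is also necessary for this (Remark \ref{r:nec}).
\item Equilibria exist for all such data if $\ga<r$, and for none if $\ga>r$ (Theorem \ref{t:ex}).
\item If $r\ge\theta\al(1)$, where $\al(1)$ is the maximal meeting rate, then equilibria on a long finite horizon stay close to the balanced profile except near the two ends (Theorem \ref{t:turn}).
\item For a class of data containing the Pareto and Fr\'echet laws, the distance to a single BGP is $O(e^{-\ga t/2})$ (Theorem \ref{t:rate}).
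\end{itemize}

\noindent The main new ingredient is an H-theorem (Theorem \ref{t:H}). On a BGP the rank of an agent can be read off in three ways: from the distribution function, from the local Pareto exponent, and from the marginal value of knowledge. For a general solution the three readings differ, and our entropy measures the two discrepancies. They enter with opposite signs, because one evolves forward and the other backward in time. The construction is in the spirit of Arnold's energy-Casimir method \cite{Ar} and of relative entropy estimates \cite{Da}, and the two equations are paired as in the duality argument of Lasry and Lions \cite{LL}.

\medskip
\noindent Section \ref{s:model} introduces the model and the basic estimates. Section \ref{s:bgp} describes the BGP in terms of ranks. The H-theorem is proved in Section \ref{s:H} and applied to the long time behavior in Section \ref{s:conv}.

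\section{The Boltzmann mean field model}\label{s:model}

\noindent Let $f(z,t)$ be the density of agents with knowledge level $z>0$. An agent who searches during a fraction $s\in[0,1]$ of its time earns $(1-s)z$ and meets others at rate $\al(s)$. After a meeting it keeps the larger of the two knowledge levels. With $V$ the value function and $S$ the optimal strategy, we set
\[
G(z,t)=\int_z^\infty f\,dy,\quad A(z,t)=\int_0^z\al(S)f\,dy,\quad B(z,t)=\int_z^\infty[V(y,t)-V(z,t)]f\,dy .
\]
The system of \cite{LM,BLW1} is
\begin{subequations}\label{e:mfg}
\begin{align}
&\p_tf=f\,(A-\al(S)G),\qquad f(\cdot,0)=f_0,\\
&\p_tV-rV=-\max_{s\in[0,1]}\,[(1-s)z+\al(s)B],\\
&S=\arg\max_{s\in[0,1]}\,[(1-s)z+\al(s)B].
\end{align}
\end{subequations}
An \emph{equilibrium} with horizon $T\le\infty$ is a solution of \eqref{e:mfg}, integrated in time, with the following properties: $f$ is a continuous curve of probability densities in $L^1$; $V$ is continuous, and Lipschitz in $z$ uniformly in $t$; and $V(\cdot,T)=0$ if $T<\infty$, while $e^{-rt}V(z,t)\to0$ as $t\to\infty$ if $T=\infty$. The aggregate meeting rate, the mean knowledge and the production are
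\[
\bA(t)=A(\infty,t),\qquad M(t)=\int_0^\infty zf\,dz,\qquad Y(t)=\int_0^\infty(1-S)zf\,dz .
\]
Throughout the paper $r>0$ and the following assumptions hold.
\begin{enumerate}[label=(A\arabic*)]
\item\label{a:al} The learning function $\al\in C([0,1])\cap C^1((0,1])$ is strictly concave, with $\al(0)=0$, $\al'(0+)=\infty$ and $\al'(1)>0$. We write $\ba=\al(1)$.
\item\label{a:f0} The tail $G_0(z)=\int_z^\infty f_0\,dy$ of the probability density $f_0$ is positive, and there is $\theta\in(0,1)$ such that $G_0(xz)/G_0(z)\to x^{-1/\theta}$ as $z\to\infty$, for every $x>0$.
\end{enumerate}
Assumption \ref{a:al} includes $\al(s)=\al_0s^n$ for all $n\in(0,1)$, and \ref{a:f0} includes the Pareto tails $G_0(z)\sim kz^{-1/\theta}$. The letters $c,C$ denote positive constants which may change from line to line. We use the following standard consequences of \ref{a:f0}, which follow from Potter's bounds \cite[Theorem 1.5.6]{BGT}: $\log G_0(z)/\log z\to-1/\theta$, and for every $\theta'\in(\theta,1)$
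\begin{equation}\label{e:potter}
G_0(xz)\le Cx^{-1/\theta'}G_0(z),\qquad G_0(2z)\ge c\,G_0(z)\qquad(x,z\ge1).
\end{equation}

\subsection{The equation for the marginal value}
Let
\[
H(I)=\max_{s\in[0,1]}[\al(s)I-s],
\]
and let $\Sigma(I)$ be the maximizer. By \ref{a:al}, $\Sigma$ is continuous and non-decreasing. It is positive exactly for $I>0$, and it equals $1$ exactly for $I\ge1/\al'(1)$. The function $H$ is convex and $C^1$, with $H'=\al\circ\Sigma$ and $0\le H(I)\le\ba I$ for $I\ge0$. As in \cite{BLW2,PR} we work with $w=\p_zV$ and consider
\begin{subequations}\label{e:red}
\begin{align}
&\p_tf=f\,(A-aG),\label{e:f}\\
&\p_tw=(r+aG)w-(1-S),\label{e:w}\\
&B=\int_z^\infty wG\,dy,\qquad I=B/z,\qquad S=\Sigma(I),\qquad a=\al(S).\label{e:I}
\end{align}
\end{subequations}
A \emph{solution} of \eqref{e:red} consists of a continuous curve $f$ of probability densities with locally bounded mean, and a continuous function $w$ with values in $[0,1/r]$ which is non-decreasing in $z$. Then $I$, $S$ and $a$ are continuous, and non-increasing in $z$. The tail $G$ and the \emph{local Pareto exponent} $h=zf/G$ satisfy
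\begin{equation}\label{e:Gh}
\p_tG=AG,\qquad\p_th=-aGh .
\end{equation}
Since $\p_zB=-wG$, we also have
\begin{equation}\label{e:P}
\p_zP=-S-aGw\qquad\text{for }P:=zH(I).
\end{equation}

\begin{lem}\label{l:red}
Every equilibrium gives a solution of \eqref{e:red} with $w=\p_zV$, and
\begin{equation}\label{e:V}
V(z,t)=\int_t^Te^{-r(\tau-t)}\,[z+P(z,\tau)]\,d\tau .
\end{equation}
Conversely, \eqref{e:V} turns a solution of \eqref{e:red} into an equilibrium if $T<\infty$ and $w(\cdot,T)=0$, or if $T=\infty$ and $\int_0^\infty e^{-rt}M\,dt<\infty$.
\end{lem}

\begin{proof}
In an equilibrium $f\le e^{\ba t}f_0$, so the mean is locally bounded and $B$ is continuous. Fubini's theorem gives $B=\int_z^\infty wG\,dy$. The HJB equation reads $\p_tV=rV-z-P$, which yields \eqref{e:V}. We differentiate \eqref{e:V} using \eqref{e:P}. For almost every $z$, the function $w(z,\cdot)$ is then a bounded solution of \eqref{e:w} which vanishes at $T$ if $T<\infty$. Hence
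\begin{equation}\label{e:wform}
w(z,t)=\int_t^T(1-S(z,\tau))\exp\Bigl(-\int_t^\tau(r+aG)(z,\sigma)\,d\sigma\Bigr)d\tau .
\end{equation}
Thus $w$ is continuous and $0\le w\le1/r$. It follows that $I$, $S$ and $a$ are non-increasing in $z$, and then \eqref{e:wform} shows that $w$ is non-decreasing in $z$.

For the converse, \eqref{e:V} converges because $0\le P\le\ba M/r$, and $\p_zV=w$ by \eqref{e:P} and \eqref{e:w}.
\end{proof}

\subsection{A priori estimates and existence on finite horizons}
We measure the size of the economy by
\[
K(t)=\exp\int_0^t\bA\,d\tau,\qquad\ell(t)=\max\{z\ge0:K(t)G_0(z)=1\}.
\]

\begin{lem}\label{l:apriori}
Every solution of \eqref{e:red} with datum $f_0$ and horizon $T\le\infty$ satisfies
\begin{equation}\label{e:sand}
\frac{KG_0}{1+KG_0}\le G\le KG_0 .
\end{equation}
Moreover, there is $a_0>0$, depending only on $\al$, $r$ and $f_0$, such that
\begin{equation}\label{e:low}
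\bA(t)\ge a_0,\qquad B(1,t)\ge a_0\,\ell(t)\qquad\text{for }0\le t\le T-1 .
\end{equation}
\end{lem}

\begin{proof}
Since $a$ is non-increasing in $z$, we have $\bA(1-G)\le A\le\bA$. By \eqref{e:Gh} this gives $\p_tG\le\bA G$ and $\p_t(1/G-1)\le-\bA(1/G-1)$, and \eqref{e:sand} follows.

Let $0<\eta\le G_0(1)/2$ and choose $z_\eta\ge\max(1,\ell(t))$ with $K(t)G_0(z_\eta)=\eta$. By \eqref{e:potter} and \eqref{e:sand}, $I\le C\eta$ on $[z_\eta,\infty)\times[t,t+1]$. We fix $\eta$ so small that $\Sigma(C\eta)\le1/2$. Then \eqref{e:w} gives
\[
w(z,t)\ge w_0:=\tfrac12e^{-r-\ba}\qquad\text{for }z\ge z_\eta .
\]
Therefore $I(z_\eta,t)\ge w_0G(2z_\eta,t)\ge c$. We conclude that $B(1,t)\ge B(z_\eta,t)\ge c\,\ell(t)$ and that $\bA(t)\ge\al(\Sigma(c))(1-\eta)$.
\end{proof}

\begin{lem}\label{l:finite}
Let $T<\infty$ and let $\Psi:[0,1]\to[0,1/r]$ be continuous and non-increasing. Then \eqref{e:red} has a solution on $[0,T]$ with datum $f_0$ and $w(\cdot,T)=\Psi(G(\cdot,T))$.
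\end{lem}

\begin{proof}
Let $\mathcal K$ be the set of $L$-Lipschitz functions $B$ on $[0,\infty)\times[0,T]$ which are non-increasing in $z$ and satisfy $0\le B\le r^{-1}e^{\ba T}\int_z^\infty G_0\,dy$. It is convex, and compact in the supremum norm. Given $B\in\mathcal K$, put $S=\Sigma(B/z)$ and $a=\al(S)$. Equation \eqref{e:f} is a locally Lipschitz ODE in $L^1$ which preserves positivity and mass. It therefore has a unique solution, and $f\le e^{\ba T}f_0$. The solution $w$ of the linear equation \eqref{e:w} with the prescribed terminal value lies in $[0,1/r]$ and is non-decreasing in $z$.

The function $\int_z^\infty wG\,dy$ belongs to $\mathcal K$ if $L$ is large, since $|\p_t(wG)|\le CG$. It depends continuously on $B$. Indeed, if $B_n\to B$, then $a_n\to a$ pointwise, $f_n\to f$ in $C([0,T];L^1)$ by Gronwall's lemma, and $w_n\to w$ by dominated convergence. Schauder's theorem gives a fixed point.
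\end{proof}

\section{Balanced growth paths}\label{s:bgp}

\noindent Along a BGP the functions $G$, $w$ and $S$ depend only on $ze^{-\ga t}$. We express them as functions of the \emph{rank} $u=G\in(0,1)$, so that small $u$ corresponds to high knowledge. The existence of BGPs is due to \cite{BLW2}. We include a short construction, valid for every $r>0$, which provides the properties needed later.

\begin{prop}\label{p:bgp}
There are $\ga\in(0,\theta\ba)$, $u_0\in(0,1)$ and $W,I_*\in C^1((0,1))$ such that, with
\[
s_*=\Sigma(I_*),\qquad a_*=\al(s_*),\qquad A_*(u)=\int_u^1a_*\,dv,\qquad h_*=A_*/\ga ,
\]
we have $\ga=\theta A_*(0)$ and
\begin{equation}\label{e:bgp}
uA_*W'=(r+ua_*)W-1+s_*,\qquad uh_*I_*'=I_*+uW .
\end{equation}
Furthermore:
\begin{enumerate}[label=(\alph*)]
\item $W(0+)=1/r$ and $W'<0$ on $(0,u_0)$, while $W=0$ and $s_*=1$ on $[u_0,1)$;
\item $\theta(I_*+uW)\le I_*$ and $cu\le I_*\le Cu(1-u)^{-\theta}$;
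\item the equation $xU'=-Uh_*(U)$ has a solution $U:(0,\infty)\to(0,1)$ with
\[
(1+x^{1/\theta})^{-1}\le U(x)\le x^{-1/\theta},
\]
and $G=U(ze^{-\ga t})$, $w=W(G)$ solves \eqref{e:red} with $I=I_*(G)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $s:(0,1)\to(0,1]$ be non-decreasing. Put $a=\al(s)$, $A(u)=\int_u^1a\,dv$, $\ga=\theta A(0)$ and $h=A/\ga$. Since $A$ is concave, $1-u\le\theta h\le1$. Let $U$ solve $xU'=-Uh(U)$ with $U(1)=1/2$. Then $U$ decreases from $1$ to $0$, and
\begin{equation}\label{e:Umono}
x^{1/\theta}U\text{ is non-decreasing},\qquad x^{1/\theta}U/(1-U)\text{ is non-increasing}.
\end{equation}
For $u=U(x)$ put $u_\tau=U(xe^{-\ga\tau})$, so that $\p_\tau u_\tau=u_\tau A(u_\tau)$, and define
\[
W(u)=\int_0^\infty(1-s(u_\tau))\,e^{-\int_0^\tau(r+u_\sigma a(u_\sigma))d\sigma}d\tau,\qquad J(u)=\frac1x\int_x^\infty W(U)U\,dy .
\]
Then $W$ is non-increasing, $0\le W\le1/r$, and $J$ is non-decreasing. By \eqref{e:Umono},
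\begin{equation}\label{e:J}
\frac{\theta}{1-\theta}\,uW(u)\le J(u)\le\bar J(u):=\frac{\theta u}{r(1-\theta)(1-u)} .
\end{equation}
Choose $u_1>0$ with $\Sigma(\bar J(e^{\ba}u_1))\le1/2$ and $e^{\ba}u_1<1$. If $s\le\Sigma(\bar J)$, then $W\ge w_0=\frac12e^{-r-\ba}$ on $(0,u_1]$. Hence $J(u)\ge c_0u$ on $(0,1)$, with $c_0=\theta w_0u_1$.

The map $s\mapsto\Sigma(J)$ therefore preserves the set of non-decreasing functions with $\Sigma(c_0u)\le s(u)\le\Sigma(\bar J(u))$. This set is non-empty, convex and compact in $L^1(0,1)$. If $s_n\to s$ in this set, then $s_n\to s$ outside a countable set, $A_n\to A$ uniformly and $U_n\to U$. By dominated convergence the map is continuous, so it has a fixed point $s_*$. We put $I_*=J$. Then $s_*$ is continuous, and differentiation gives \eqref{e:bgp}. Since $s_*(0+)=0$, we have $W(0+)=1/r$ and $\ga<\theta\ba$.

From $(\log I_*)'\ge\ga/(\ba(1-u))$ we see that $I_*$ increases strictly to $\infty$. Define $u_0$ by $I_*(u_0)=1/\al'(1)$. On $[u_0,1)$ we have $s_*=1$ and $W=0$, so $I_*$ is a multiple of $(u/(1-u))^{\ga/\ba}$ there. Together with \eqref{e:J} this proves (b). For $u<u_0$ the formula for $W$ gives $W<(1-s_*)/(r+ua_*)$, so $W'<0$, which proves (a). By \eqref{e:Umono} we can dilate $U$ so that $x^{1/\theta}U\to1$ as $x\to\infty$, and (c) follows.
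\end{proof}

\noindent We fix one such profile and extend $W$, $I_*$, $s_*$ and $a_*$ continuously to $u=0$. It will follow from Theorem \ref{t:main} that the choice is immaterial whenever an infinite horizon equilibrium exists. The sign of the entropy dissipation comes from the following monotonicity, which holds without any further condition on $\al$.

\begin{lem}\label{l:Lambda}
The function $\Lambda=H(I_*)-A_*I_*'$ is $C^1$ on $(0,1)$, and
\[
\bigl(h_*H(I_*)\bigr)'=\Lambda h_*',\qquad\Lambda'\ge c\,|h_*'| .
\]
\end{lem}

\begin{proof}
The identity follows from $H'(I_*)=a_*$ and $h_*a_*=-A_*h_*'$. By \eqref{e:bgp} we have $\Lambda=H(I_*)-\ga(I_*/u+W)$, and therefore
\[
\frac{u^2A_*}{\ga}\Lambda'=(ua_*-\ga)(I_*+uW)+A_*I_*-u^2A_*W' .
\]
Proposition \ref{p:bgp} gives $W'\le0$ and $\ga(I_*+uW)\le A_*(0)I_*$. Hence
\[
\frac{u^2A_*}{\ga}\Lambda'\ge I_*(u)\int_0^u[a_*(u)-a_*(v)]\,dv+u^2a_*W .
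\]
The first term on the right is positive and non-decreasing in $u$. The second is at least $cu^2a_*$ for $u\le u_0/2$. So the sum is at least $cu^2a_*$ on all of $(0,1)$. Since $|h_*'|=a_*/\ga$ and $A_*\le\ba$, the claim follows.
\end{proof}

\section{An H-theorem for the fully coupled system}\label{s:H}

\noindent We call a solution of \eqref{e:red} \emph{regular} if there is $z_0\ge0$ such that $G(z_0,\cdot)=1$, and $h$ is continuous with $0<h\le1/\theta$ for $z>z_0$. We shall see in Section \ref{s:conv} that all long time limits of solutions are regular.

\subsection{Entropy and dissipation}
At a point $(z,t)$ with $z>z_0$ we define three ranks $u\in(0,1)$, $\tu\in[0,1)$ and $\hu\in[0,u_0]$ by
\[
u=G(z,t),\qquad h_*(\tu)=h(z,t),\qquad W(\hu)=w(z,t).
\]
They are continuous, and $\hu$ is non-increasing in $z$. The two parts of the entropy and of its dissipation are
\begin{align*}
e_+&=\int_u^{\tu}[I_*(v)-I_*(u)]\,|h_*'(v)|\,dv,& d_+&=u\int_u^{\tu}[\Lambda(v)-\Lambda(u)]\,|h_*'(v)|\,dv,\\
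e_-&=\int_u^{\hu}(v-u)\,|W'(v)|\,dv,& d_-&=\int_u^{\hu}(v-u)\,\bigl|((r+A_*)W)'(v)\bigr|\,dv .
\end{align*}
The integrals are oriented, so all four quantities are non-negative. We also set
\[
\br=r+A_*(u_0)>r .
\]

\begin{lem}\label{l:coerc}
We have
\begin{gather}
d_+\ge cu(h-h_*(u))^2,\qquad d_-\ge\br e_-\ge cu(w-W(u))^2,\label{e:coerc}\\
e_-\le1/r,\qquad e_+\le I_*(u)h+C(1-\theta h).\label{e:upper}
\end{gather}
\end{lem}

\begin{proof}
The bound on $d_+$ follows from Lemma \ref{l:Lambda}. Since $W'=0$ on $[u_0,1)$,
\[
-((r+A_*)W)'=(r+A_*)|W'|+a_*W\ge\br|W'|,
\]
so $d_-\ge\br e_-$. By \eqref{e:bgp}, $|W'(v)|\le C_1/v$ for some $C_1\ge1/r$. Suppose that $\delta=|w-W(u)|>0$, and split the interval between $u$ and $\hu$ at distance $\e u$ from $u$, where $\e\le1/2$. This gives $\delta\le2C_1\e+e_-/(\e u)$. The choice $\e=\delta/(4C_1)$ yields $u\delta^2\le8C_1e_-$.

The bound $e_-\le1/r$ is clear. If $\tu\le u$, then $e_+\le I_*(u)h$. Otherwise $e_+\le\varphi(h):=\int_h^{1/\theta}I_*(h_*^{-1}(y))\,dy$. The function $\varphi$ is convex, $\varphi(1/\theta)=0$, and $\varphi(0)<\infty$ by Proposition \ref{p:bgp}(b). Hence $\varphi(h)\le\varphi(0)(1-\theta h)$.
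\end{proof}

\noindent The entropy flux is
\[
\mathcal J=\Gamma-(A-A_*(u))\Delta,\qquad\Delta=z(I-I_*(u)),\qquad\Gamma=z\int_u^{\hu}j(v)\,dv,
\]
where $j(v)=H(I)-a_*(v)I+s_*(v)$. Note that $j\ge0$ by the definition of $H$.

\begin{thm}[H-theorem]\label{t:H}
Every regular solution of \eqref{e:red} satisfies
\begin{equation}\label{e:H}
\p_t(e_+-e_-)+\p_z\mathcal J\le-d_+-d_-
\end{equation}
for each $t$, as an inequality between measures on $(z_0,\infty)$.
\end{thm}

\begin{proof}
Profile functions without an argument are evaluated at $u$, and $\tilde I=I_*(\tu)$. The functions $u,h,w$ are $C^1$ in $t$, and $u,A,B,P$ are $C^1$ in $z$, with $z\p_zu=-uh$. By \eqref{e:bgp},
\begin{equation}\label{e:Delta}
\p_z\Delta=-uw-I_*+uhI_*'=u\bigl[I_*'(h-h_*)-(w-W)\bigr].
\end{equation}

\emph{Step 1: the time derivative.} Let $W^{-1}$ denote the inverse of $W$ on $[0,u_0]$. A change of variables gives
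\[
e_+=\int_{h_*}^h[I_*-I_*(h_*^{-1}(y))]\,dy,\qquad e_-=\int_W^w[u-W^{-1}(y)]\,dy .
\]
These are $C^1$ functions of $(u,h)$ and $(u,w)$, with
\[
\p_he_+=I_*-\tilde I,\quad\p_ue_+=I_*'(h-h_*),\quad\p_we_-=u-\hu,\quad\p_ue_-=w-W .
\]
By \eqref{e:w} and \eqref{e:P} we have $\p_tw=rw-1-\p_zP$. Together with \eqref{e:Gh} and \eqref{e:Delta} this gives
\begin{equation}\label{e:s1}
\p_t(e_+-e_-)=uh\,a(\tilde I-I_*)+A\,\p_z\Delta+(\hu-u)(rw-1-\p_zP).
\end{equation}

\emph{Step 2: the flux.} Since $z\p_z(A-A_*)=(a-a_*)uh$,
\begin{equation}\label{e:s2}
-\p_z\bigl((A-A_*)\Delta\bigr)=-uh(a-a_*)(I-I_*)-(A-A_*)\p_z\Delta .
\end{equation}
Next, $\Gamma=\int_u^{\hu}[P-a_*(v)B+zs_*(v)]\,dv$, and $\hu$ is continuous and monotone in $z$. The chain rule for continuous functions of bounded variation applies. The upper limit of integration contributes the measure $zj(\hu)\p_z\hu\le0$. Hence
\begin{equation}\label{e:s3}
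\p_z\Gamma\le(\hu-u)\p_zP+\int_u^{\hu}[uw\,a_*(v)+s_*(v)]\,dv+uh\,j(u),
\end{equation}
where $j(u)=H(I)-H(I_*)-a_*(I-I_*)$.

\emph{Step 3: elimination of the control.} We add \eqref{e:s1}, \eqref{e:s2} and \eqref{e:s3}. The terms containing $A$ and $\p_zP$ cancel. The terms with the factor $uh$ add up to
\[
uh\bigl[a(\tilde I-I)+H(I)-H(I_*)\bigr]\le uh\bigl[H(\tilde I)-H(I_*)\bigr],
\]
because $a=H'(I)$ and $H$ is convex. We insert \eqref{e:Delta} into the remaining term $A_*\p_z\Delta$ and use $w=W(\hu)$. This shows that the left hand side of \eqref{e:H} is at most $R_++R_-$, where
\begin{align*}
R_+&=u\bigl[hH(\tilde I)-h_*H(I_*)-\Lambda(u)(h-h_*)\bigr],\\
R_-&=(\hu-u)(rW(\hu)-1)-u\bigl[A_*(\hu)W(\hu)-A_*W\bigr]+\int_u^{\hu}s_*(v)\,dv .
\end{align*}

\emph{Step 4: the remainders.} Since $h=h_*(\tu)$, Lemma \ref{l:Lambda} gives
\[
R_+=u\int_u^{\tu}[\Lambda(v)-\Lambda(u)]h_*'(v)\,dv=-d_+ .
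\]
The first equation in \eqref{e:bgp}, at a point $v$, reads $rW-1+s_*=v(A_*W)'$. So the derivative of $R_-$ with respect to $\hu$, at $\hu=v$, equals $(v-u)((r+A_*)W)'(v)$. As $R_-$ vanishes for $\hu=u$, we get $R_-=-d_-$.
\end{proof}

\subsection{Integrated form and rigidity}
The entropy $e_+-e_-$ has no sign, so its negative part must be controlled at the final time. We assume one of the following conditions:
\begin{equation}\label{e:term}
T=\infty\ \text{ and }\int_0^\infty e^{-\br t}M(t)\,dt<\infty,\qquad\text{or}\qquad T<\infty\ \text{ and }w(\cdot,T)=W(G(\cdot,T)).
\end{equation}

\begin{prop}\label{p:int}
Consider a regular solution satisfying \eqref{e:term}, finite times $t_1<\tau\le T$, and $Z>z_0$. Put $\omega(t)=\min(1,e^{-\br(t-\tau)})$ and $M_Z(t)=\int_Z^\infty zf\,dz$. Then
\[
\int_{t_1}^\tau\!\int_{z_0}^Z(d_++d_-)\,dz\,dt\le\int_{z_0}^Ze_+(z,t_1)\,dz+C\int_{t_1}^T\omega M_Z\,dt,
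\]
where $C$ depends only on $\al$, $r$ and the profile.
\end{prop}

\begin{proof}
For $t>\tau$ we have $\omega'(e_+-e_-)\le\br\omega e_-\le\omega d_-$. We multiply \eqref{e:H} by $\omega$ and integrate over $[z_1,Z]\times[t_1,t_2]$, where $z_1>z_0$ and $t_2\ge\tau$. This gives
\begin{multline*}
\int_{t_1}^\tau\!\int_{z_1}^Z(d_++d_-)\,dz\,dt\le\int_{z_1}^Ze_+(z,t_1)\,dz+\omega(t_2)\int_{z_1}^Ze_-(z,t_2)\,dz\\
+\int_{t_1}^{t_2}\omega\,[\mathcal J(z_1,t)-\mathcal J(Z,t)]\,dt .
\end{multline*}
Both $A$ and $A_*(u)$ lie in $[0,\ba(1-u)]$. By Proposition \ref{p:bgp}(b),
\[
|(A-A_*)\Delta|\le\ba(1-u)B+Czu(1-u)^{1-\theta}.
\]
As $z_1\downarrow z_0$ we have $u\to1$ uniformly on $[t_1,t_2]$. So this term tends to zero, and $\Gamma\le0$ as soon as $u\ge u_0\ge\hu$. At $z=Z$ we have $-\Gamma\le Zu(H(I)+1)\le\ba B+Zu$. Since $B\le M_Z/r$ and $Zu\le M_Z$, it follows that $-\mathcal J(Z,t)\le CM_Z(t)$.

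We let $z_1\downarrow z_0$. If $T<\infty$ we take $t_2=T$, where $e_-=0$. If $T=\infty$ we let $t_2\to\infty$ and use $e_-\le1/r$.
\end{proof}

\begin{cor}\label{c:liou}
Consider a regular solution with $z_0=0$, defined for all times from $-\infty$ to $T\ge0$, which satisfies \eqref{e:term}. Assume that $\int_{-\infty}^0M\,dt<\infty$ and that $h\to1/\theta$ pointwise as $t\to-\infty$. Then $G=U(bze^{-\ga t})$ for some $b>0$, and $w=W(G)$.
\end{cor}

\begin{proof}
Let $z(\cdot,t)$ be the inverse of $G(\cdot,t)$. By \eqref{e:upper},
\[
\int_0^Ze_+\,dz\le\int_0^1\min(Z,z(v,t))\frac{I_*(v)}{v}\,dv+C\int_0^Z(1-\theta h)\,dz .
\]
The function $I_*(v)/v$ is integrable. Since $M$ is non-decreasing, $z(v,t)\le M(t)/v\to0$ as $t\to-\infty$. Hence the right hand side tends to zero. In Proposition \ref{p:int} we let first $t_1\to-\infty$ and then $Z\to\infty$. As $\omega M$ is integrable, we obtain $d_+=d_-=0$ everywhere.

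By \eqref{e:coerc}, $h=h_*(G)$ and $w=W(G)$. Thus $G(\cdot,t)$ is a dilate of $U$ for each $t$, and $I=I_*(G)$. Then $\p_tG=A_*(G)G=-\ga z\p_zG$, which proves the claim.
\end{proof}

\section{Convergence to balanced growth}\label{s:conv}

\subsection{Long time limits}
Let $(f^n,w^n)$ be solutions of \eqref{e:red} with the same datum $f_0$ and horizons $T_n\le\infty$. We call times $t_n\to\infty$ \emph{admissible} in either of two cases:
\begin{enumerate}[label=(\roman*)]
\item $T_n-t_n\to\infty$;
\item $t_n=T_n$ and $w^n(\cdot,T_n)=W(G^n(\cdot,T_n))$ for all $n$.
\end{enumerate}
With $\ell_n=\ell^n(t_n)$ we set $G_n(x,t)=G^n(\ell_nx,t_n+t)$ and $w_n(x,t)=w^n(\ell_nx,t_n+t)$. This is again a solution of \eqref{e:red}, and a lower index $n$ refers to it.

\begin{lem}\label{l:limit}
Let $t_n$ be admissible. Along a subsequence, $G_n$, $w_n$, $B_n$, $S_n$ and $\bA_n$ converge locally uniformly to the corresponding quantities of a regular solution. This solution is defined for $t\in\R$ in case (i) and for $t\le0$ in case (ii). In case (ii) the limit is
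\begin{equation}\label{e:bal}
G=U(xe^{-\ga t}),\qquad w=W(G),\qquad\theta\bA=\ga .
\end{equation}
In case (i) the same holds if the limit satisfies $\theta\int_0^t\bA\,d\tau\le\kappa t$ for all $t\ge0$ and some $\kappa<\br$.
\end{lem}

\begin{proof}
By \eqref{e:low}, $\ell_n\to\infty$. Hence $g_n(x):=G_0(\ell_nx)/G_0(\ell_n)\to x^{-1/\theta}$ locally uniformly, and $g_n\le Cx^{-1/\theta'}$ for $x\ge1$. Put $K_n(t)=\exp\int_0^t\bA_n\,d\tau$. By Lemma \ref{l:apriori},
\begin{equation}\label{e:sandn}
\frac{K_ng_n}{1+K_ng_n}\le G_n\le K_ng_n,\qquad M_n\le C(1+K_n^{\theta'}),\qquad K_n(t)\le e^{a_0(t+1)}\ \text{ for }t\le0 .
\end{equation}
Integrating the equation for $h$ in \eqref{e:Gh}, we obtain for $x<x'$
\begin{equation}\label{e:haz}
\log\frac{G_n(x,t)}{G_n(x',t)}=\int_x^{x'}\exp\Bigl(-\int_{-t_n}^t(a_nG_n)(y,\tau)\,d\tau\Bigr)\,d(-\log g_n)(y).
\end{equation}
The right hand side is at most $\log(g_n(x)/g_n(x'))$, so the $G_n$ are locally equicontinuous in $x$. They are also uniformly Lipschitz in $t$. The $B_n$ and $K_n$ are locally uniformly bounded and Lipschitz. We pass to a subsequence along which $G_n$, $B_n$ and $K_n$ converge locally uniformly.

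Then $S_n$ and $a_n$ converge locally uniformly, and so does $w_n$, as one sees by integrating \eqref{e:w} backward in time. By \eqref{e:sandn} no mass escapes to $0$ or $\infty$, and the first moments are uniformly integrable. Therefore $A_n$ and $\bA_n$ converge locally uniformly, and the limit satisfies $\p_tG=AG$, \eqref{e:w} and \eqref{e:I}. By \eqref{e:sandn} the exponential in \eqref{e:haz} converges locally uniformly, while the measures $d(-\log g_n)$ converge vaguely to $dy/(\theta y)$. So the limit has a density, with
\[
h(x,t)=\frac1\theta\exp\Bigl(-\int_{-\infty}^t(aG)(x,\tau)\,d\tau\Bigr).
\]
Thus the limit is a regular solution with $z_0=0$, and $h\to1/\theta$ as $t\to-\infty$.

From $G\le\min(1,Kx^{-1/\theta})$ we get $M\le K^\theta/(1-\theta)$. Hence $M$ is integrable at $-\infty$, and \eqref{e:term} holds in both situations of the statement. Corollary \ref{c:liou} applies. Finally $b=1$, because $x^{1/\theta}G(x,0)\to1$ as $x\to\infty$ by \eqref{e:sandn}.
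\end{proof}

\noindent The next lemma shows that closeness to balanced growth propagates backward in time.

\begin{lem}\label{l:back}
Assume $\ga<\br$. Let $t_n$ be admissible, and suppose that every limit in Lemma \ref{l:limit} is given by \eqref{e:bal}. Then $\theta\bA^n(t_n')\to\ga$ for all times $t_n'\to\infty$ with $t_n'\le t_n$.
\end{lem}

\begin{proof}
Otherwise there is $\eta\in(0,\br-\ga)$ such that $|\theta\bA^n(t_n')-\ga|\ge\eta$ along a subsequence. Since $\bA^n$ is continuous, there is a last time $\tau_n\in[t_n',t_n]$ at which this inequality holds. By assumption $\theta\bA^n(t_n+\cdot)\to\ga$ locally uniformly, so $t_n-\tau_n\to\infty$. Hence the $\tau_n$ are admissible, and a limit taken at these times satisfies $\theta\bA\le\ga+\eta<\br$ for $t>0$. By Lemma \ref{l:limit} it has $\theta\bA(0)=\ga$, contrary to the choice of $\tau_n$.
\end{proof}

\subsection{Global stability}
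We now come to the main result. Let
\[
y_*=\int_0^\infty(1-s_*(U))\,x|U'|\,dx>0
\]
be the production of the balanced profile.

\begin{thm}\label{t:main}
Let \ref{a:al} and \ref{a:f0} hold, let $r>0$, and let $(f,V,S)$ be any equilibrium with $T=\infty$. Then $\ga\le r$. As $t\to\infty$,
\begin{equation}\label{e:conv1}
G(\ell(t)x,t)\to U(x),\quad S(\ell(t)x,t)\to s_*(U(x)),\quad\p_zV(\ell(t)x,t)\to W(U(x))
\end{equation}
uniformly in $x>0$, and
\begin{equation}\label{e:conv2}
\theta\bA(t)\to\ga,\qquad\frac{Y(t)}{\ell(t)}\to y_*,\qquad\frac{\ell(t+\tau)}{\ell(t)}\to e^{\ga\tau}\quad\text{for every }\tau\in\R .
\end{equation}
In particular $t^{-1}\log Y(t)\to\ga$. If $\ga<r$, then also $V(\ell(t)x,t)/\ell(t)\to v(x)$ for every $x>0$, where $v$ is the value \eqref{e:V} of the path \eqref{e:bal} at time $0$.
\end{thm}

\begin{proof}
Since $1+H(I)\ge\ba I$, \eqref{e:V} and \eqref{e:low} give
\[
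\ba a_0\int_0^\infty e^{-rt}\ell(t)\,dt\le V(1,0)<\infty .
\]
As $\ell$ is non-decreasing, $\ell(t)=O(e^{rt})$. Fix $\kappa\in(r,\br)$. From $KG_0(\ell)=1$ we get $\theta\log K\sim\log\ell$, and hence $e^{-\kappa t}K(t)^\theta\to0$. Let $t_n$ be a point where this function attains its maximum over $[n,\infty)$. Then
\[
\theta\int_{t_n}^{t_n+t}\bA\,d\tau\le\kappa t\qquad\text{for all }t\ge0 .
\]
By Lemma \ref{l:limit}, every limit at the times $t_n$ is \eqref{e:bal}. In particular $\ga\le\kappa$, and so $\ga\le r$ since $\kappa$ was arbitrary. Every sequence of times tending to infinity is dominated by a subsequence of $t_n$. Lemma \ref{l:back} therefore gives $\theta\bA(t)\to\ga$ as $t\to\infty$.

Consequently the limit in Lemma \ref{l:limit} is \eqref{e:bal} for \emph{every} sequence of times tending to infinity. This proves \eqref{e:conv1} locally uniformly. The convergence is uniform because all functions are monotone in $x$, and their limits approach the ends of the respective ranges $[0,1]$ and $[0,1/r]$ as $x\to0$ and $x\to\infty$. The limit of $Y/\ell$ follows from the uniform integrability in \eqref{e:sandn}. The last limit in \eqref{e:conv2} follows from \ref{a:f0} and
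\[
G_0(\ell(t+\tau))/G_0(\ell(t))=K(t)/K(t+\tau)\to e^{-\ga\tau/\theta}.
\]

Finally let $\ga<r$, and choose $\theta'\in(\theta,1)$ and $\kappa'$ with $\ga\theta'/\theta<\kappa'<r$. By \eqref{e:sandn}, $M(t+\tau)\le C\ell(t)e^{\kappa'\tau}$ for large $t$ and all $\tau\ge0$. Since $P\le\ba M/r$, we can pass to the limit in \eqref{e:V}.
\end{proof}

\noindent The theorem contains the uniqueness of balanced growth. If an equilibrium has the form $G(z,t)=G_0(ze^{-\ga't})$ with $G_0$ as in \ref{a:f0}, then dilates of $G_0$ converge to $U$. Hence $G_0$ is a dilate of $U$ and $\ga'=\ga$.

\begin{rem}\label{r:nec}
Assumption \ref{a:f0} describes the domain of attraction exactly. The estimate \eqref{e:sand} holds for any $f_0$ with finite mean. Suppose that $G(\lambda(t)x,t)\to U(x)$ for some continuous $\lambda(t)\to\infty$. Then for all $x,y>0$, every limit point of $G_0(yz)/G_0(z)$ as $z\to\infty$ lies between
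\[
\frac{U(xy)(1-U(x))}{U(x)}\qquad\text{and}\qquad\frac{U(xy)}{U(x)(1-U(xy))}.
\]
Both bounds tend to $y^{-1/\theta}$ as $x\to\infty$, which gives \ref{a:f0}.
\end{rem}

\subsection{Existence of equilibria and long finite horizons}

\begin{thm}\label{t:ex}
Let \ref{a:al} and \ref{a:f0} hold. An equilibrium with $T=\infty$ exists if $\ga<r$, in particular if $r\ge\theta\ba$. No such equilibrium exists if $\ga>r$.
\end{thm}

\begin{proof}
The second statement is part of Theorem \ref{t:main}. Let $\ga<\kappa<r$, and take the solutions of Lemma \ref{l:finite} with $T_n=n$ and $\Psi=W$. By Lemmas \ref{l:limit} and \ref{l:back} there is $t_0$ such that $\theta\bA^n\le\kappa$ on $[t_0,n]$ for all $n\ge t_0$. On bounded time intervals the $B^n$ are uniformly bounded and Lipschitz. As in the proof of Lemma \ref{l:finite}, a subsequence converges to a solution of \eqref{e:red} on $[0,\infty)$, and this solution has $\theta\bA\le\kappa$ for $t\ge t_0$. By \eqref{e:potter} and \eqref{e:sand}, $M\le CK^{\theta'}$. Choosing $\theta'$ with $\kappa\theta'/\theta<r$, we get $\int_0^\infty e^{-rt}M\,dt<\infty$, and Lemma \ref{l:red} applies.
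\end{proof}

\noindent For the finite horizon problem studied in \cite{BLW1} we obtain a turnpike property.

\begin{thm}\label{t:turn}
Let \ref{a:al} and \ref{a:f0} hold. An equilibrium exists for every $T<\infty$. If $r\ge\theta\ba$, then \eqref{e:conv1} and \eqref{e:conv2} hold as $\min(t,T-t)\to\infty$, uniformly over all horizons $T$ and all equilibria with datum $f_0$.
\end{thm}

\begin{proof}
Existence follows from Lemma \ref{l:finite} with $\Psi=0$ and Lemma \ref{l:red}. Take any sequence of equilibria and any times with $\min(t_n,T_n-t_n)\to\infty$. Every limit in Lemma \ref{l:limit} satisfies $\theta\bA\le\theta\ba<\br$, so it equals \eqref{e:bal}. We conclude as in Theorem \ref{t:main}.
\end{proof}

\begin{rem}
Both parameter sets simulated in \cite{BLW1} satisfy $r\ge\theta\ba$. This includes the case $n=0.9$, $\theta=0.1$, for which linear growth of $Y$ was reported there. By Theorem \ref{t:turn}, on sufficiently long horizons the growth is exponential in this case too, at a rate $0<\ga<0.0085$.
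\end{rem}

\subsection{Exponential convergence}
If the initial datum is itself regular, then the H-theorem applies from time zero and gives a rate. We assume:
\begin{enumerate}[label=(A\arabic*),start=3]
\item\label{a:reg} There is $z_0\ge0$ with $G_0(z_0)=1$ such that $h_0=zf_0/G_0$ is continuous on $(z_0,\infty)$, satisfies $0<h_0\le1/\theta$ there, and $\int_{z_0}^\infty(1-\theta h_0)\,dz<\infty$.
\end{enumerate}
This implies $G_0\sim kz^{-1/\theta}$ for some $k>0$. It holds for the Pareto law, where $h_0=1/\theta$. It also holds for the Fr\'echet law $G_0=1-\exp(-kz^{-1/\theta})$, where $0\le1-\theta h_0\le kz^{-1/\theta}/2$.

\begin{thm}\label{t:rate}
Let \ref{a:al}--\ref{a:reg} hold. For every equilibrium with $T=\infty$ there are $b,C>0$ such that
\[
\sup_{z>0}\,\bigl|G(z,t)-U(bze^{-\ga t})\bigr|\le Ce^{-\ga t/2}\qquad\text{for all }t\ge0 .
\]
\end{thm}

\begin{proof}
It suffices to consider large $t$. By \eqref{e:Gh} the solution is regular. By \eqref{e:sandn} and Theorem \ref{t:main} we have $M\le C\ell$, and \eqref{e:term} holds. Moreover $e_+(\cdot,0)$ is integrable. Indeed, this follows from \eqref{e:upper} and \ref{a:reg}, because $f_0$ has finite mean and $I_*(u)/u$ is bounded near $0$ and integrable near $1$. We let $Z\to\infty$ and then $\tau\to\infty$ in Proposition \ref{p:int}. With \eqref{e:coerc} we obtain
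\[
\int_0^\infty D(t)\,dt<\infty,\qquad D=\int_{z_0}^\infty G\bigl[(h-h_*(G))^2+(w-W(G))^2\bigr]dz .
\]
Put $\e(t)=(D(t)/\ell(t))^{1/2}$.

\emph{Step 1: the meeting rates.} We claim that
\begin{equation}\label{e:AA}
|A/A_*(G)-1|\le C\e\qquad\text{for }z>z_0 .
\end{equation}
The left hand side is bounded, since $A\le\ba(1-G)$ and $A_*(G)\ge A_*(0)(1-G)$. So we may assume that $\e$ is small. Fix $u_2\in(u_0,1)$. Where $G\le u_2$, the function $I_*'(G)$ is bounded, and $z\ge c\ell$ by \eqref{e:conv1}. We integrate \eqref{e:Delta} from $z$ to $\infty$ and use the Cauchy-Schwarz inequality. This gives
\[
|I-I_*(G)|\le C(MD)^{1/2}/z\le C\e\qquad\text{where }G\le u_2 .
\]
Since $I_*'\ge\theta I_*/u\ge c$, it follows that $a_*(G-C\e)\le a\le a_*(G+C\e)$ there, with $a_*=0$ for negative arguments. In particular $a=\ba$ where $G=u_2$. By monotonicity $a=\ba$, and hence $A=A_*(G)$, wherever $G\ge u_2$. As $a_*$ is monotone and bounded, integration against $f$ gives $|A-A_*(G)|\le C\e$ everywhere. This proves \eqref{e:AA}.

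Letting $z\to\infty$ we get $|\theta\bA-\ga|\le C\e$. Since $\ell$ grows exponentially, $\e$ is integrable at infinity. Therefore $\ell\sim(kK)^\theta$ lies between two positive multiples of $e^{\ga t}$. By the Cauchy-Schwarz inequality, $\int_t^\infty\e\,d\tau\le Ce^{-\ga t/2}$.

\emph{Step 2: the phase.} For $z>z_0$ define $\xi(z,t)$ by $G=U(ze^{-\ga t-\xi})$. Then
\[
\p_t\xi=\ga\,(A/A_*(G)-1),\qquad z\p_z\xi=1-h/h_*(G).
\]
By Step 1 there is a function $\xi_\infty$ with $|\xi(z,t)-\xi_\infty(z)|\le Ce^{-\ga t/2}$. For a large integer $m$ choose $t\in[m,m+1]$ with $D(t)\le C$. For $z\in[e^{\ga m},e^{\ga(m+1)}]$ the values $G(z,t)$ lie in a fixed compact subset of $(0,1)$. So the oscillation of $\xi(\cdot,t)$ on this interval is at most $Ce^{-\ga m/2}D(t)^{1/2}$, and that of $\xi_\infty$ is at most $Ce^{-\ga m/2}$. Summing over $m$, we find $\xi_0\in\R$ and $z_2\ge1$ such that
\[
|\xi(z,t)-\xi_0|\le C(z^{-1/2}+e^{-\ga t/2})\qquad\text{for }z\ge z_2 .
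\]
Let $b=e^{-\xi_0}$ and $x=bze^{-\ga t}$. By Proposition \ref{p:bgp}(c), $x|U'(x)|\le C(1-U(x))\le C\min(1,x)$. Hence for $z\ge z_2$
\[
|G(z,t)-U(x)|\le C\min(1,x)(1+x^{-1/2})e^{-\ga t/2}\le Ce^{-\ga t/2}.
\]
For $z\le z_2$, both $G(z,t)$ and $U(x)$ are within $Ce^{-\ga t/2}$ of $1$ by monotonicity.
\end{proof}

\begin{rem}
Expectations alone cannot drive the economy off the BGP. If $G_0=U$, then $e_+(\cdot,0)=0$, and Proposition \ref{p:int} gives $D=0$. For $\ga<r$ the BGP is therefore the only infinite horizon equilibrium with this datum.
\end{rem}

\section{Conclusion}

\noindent We have shown that balanced growth is the long run behavior of all equilibria of the Lucas-Moll model with a regularly varying initial tail. The limiting growth rate and distribution depend on the initial data only through the tail index. The mechanism is an H-theorem which uses the learning function only through the convexity of the Hamiltonian and the shape of the balanced profile.

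\medskip
\noindent Some questions are not addressed here. We do not decide existence in the borderline case $\ga=r$, or the turnpike property with $V(\cdot,T)=0$ for $\ga<r<\theta\al(1)$. Our argument neither needs nor proves uniqueness of equilibria for general data. It would also be interesting to find a corresponding entropy for the models with diffusion, with symmetric meetings, or with limits to learning.

\end{document}
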